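\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lmm}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title{Domination Between Trees of Arbitrary Height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vertices of two rooted trees carry i.i.d.\ labels. Following \citet{PP}, one tree dominates the other if, for every target set, it is at least as likely to contain a path whose labels fall in that set. This order was understood for trees of height two and for spherically symmetric dominating trees. We characterize it for all trees: $T$ dominates $S$ if and only if some random homomorphism from $S$ to $T$ uses each vertex at most once on average. Domination between finite trees can therefore be decided in polynomial time. Pemantle and Peres asked whether the order is more tractable when only increasing sets are tested. We show that this version is coNP-hard at every height above two and coNP-complete at height three. We also disprove their conjecture on graded graphs at every height above two.

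\medskip
\noindent\textsc{MSC Codes:} 60E15, 60K35, 05C05, 68Q17
\end{abstract}

\begin{flushright}
\emph{Two roads diverged in a yellow wood,\\ And sorry I could not travel both}\\
Robert Frost, \emph{The Road Not Taken}
\end{flushright}

\section{Introduction}

Two branching structures are hard to compare when neither contains the other. Suppose, for example, that a message spreads from the root of a tree of relays, and that each relay holds it for a random time. One user needs the message to reach some terminal before a deadline. Another needs a route on which no single delay is long. A designer who must choose between two networks would like to know whether one of them is better for every such user, whatever the distribution of delays.

\citet{PP} call this relation \emph{domination}. A user is described by a set of acceptable label sequences, and a tree succeeds if the labels along at least one of its paths are acceptable. A tree dominates another if its probability of success is never smaller. Probabilities of this form appear in first-passage percolation, in random walk in a random environment, and in the study of tree-indexed Markov chains.

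Two forces shape the comparison. More paths give more chances of success, and paths that share vertices tend to fail together. One might therefore expect that merging two sibling vertices can only hurt. This is true at height two, but Pemantle and Peres showed that it is false at height three, where they described the order as ``somewhat mysterious.'' Their example disappears if only monotone sets are tested, and they asked whether the resulting order is more tractable above height two.

We determine the first order at every height and answer the question about the second.

\subsection{Preview of results}

A homomorphism from a tree $S$ to a tree $T$ sends the root to the root and children to children. It need not be injective. We show that $T$ dominates $S$ exactly when one can randomize over homomorphisms so that each vertex of $T$ has at most one preimage in expectation. This is a linear program. When domination fails, the value of the same program is the sharp exponent relating the two failure probabilities. As a special case, we identify the trees that dominate a given spherically symmetric tree by a condition on cutsets.

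Restricting attention to monotone sets makes the problem harder, unless $\mathrm{P}=\mathrm{NP}$. We give an exact criterion for trees of height three and use it to encode the independent set problem. The restricted order is coNP-complete at height three and coNP-hard at every greater height.

Finally, Pemantle and Peres conjectured that in any graded graph, overlapping paths do no better than the same number of independent paths. We give counterexamples of every height above two. One of them has ten vertices and four paths.

\subsection{Related literature}

The probability that a labeled tree hits a target set is studied by \citet{Evans} and \citet{Lyons92}. \citet{BP} show that a tree is dominated by the tree with the same number of disjoint paths. The closest paper to ours is \citet{PP}. They prove that a spherically symmetric tree dominates exactly those trees whose levels are no larger than its own, and that domination at height two is a form of majorization. We know of no later characterization that goes beyond these cases. \citet{LPS} use the word domination for the existence of an injective homomorphism. By our result, the order of Pemantle and Peres is the fractional relaxation of that notion.

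Our characterization draws on methods from the study of homomorphism inequalities. \citet{KR} prove such inequalities by pulling a distribution back along a homomorphism and comparing entropies, and they obtain linear programs for certain classes of graphs. \citet{AKNS} develop this method for conjunctive queries. We use it for sufficiency. For necessity we let label probabilities vanish at different rates. Pemantle and Peres do so at height two, and \citet{BRST} develop the device for graph densities. The analysis of monotone sets uses the log-sum identity behind the logit model \citep{McFadden}.

At height two, the conjecture on graded graphs is that of \citet{Sid}, and our results have no bearing on it. Its analogue for general hypergraphs is known to fail \citep{Sid,CLS}. We use the same type of perturbation argument. The new point is that the hypergraph can consist of all the paths of a graded graph.

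\subsection{Outline of the paper}

Section \ref{sec:model} sets up the model. Section \ref{sec:main} characterizes domination. Section \ref{sec:mono} treats increasing sets, and Section \ref{sec:graded} treats graded graphs. Section \ref{sec:concl} concludes. The proofs are collected in the appendix.

\section{Labeled Trees}\label{sec:model}

\subsection{Trees}

All trees are rooted and locally finite. We write $\rho$ for the root, $|t|$ for the distance from $t$ to the root, and $T_k$ for the set of vertices of $T$ at distance $k$. A tree has \emph{height} $n\geq1$ if it is finite and all its leaves lie in $T_n$. It has \emph{infinite height} if it has no leaves. A \emph{path} in a tree of height $n$ is a sequence $(t_1,\dots,t_n)$ in which $t_1$ is a child of the root and each later vertex is a child of the one before. A tree is \emph{spherically symmetric} if vertices on the same level have the same number of children.

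\subsection{Labels}

The vertices other than the root carry independent real labels with a common law $\mu$. For a tree $T$ of height $n$ and a Borel set $D\subset\R^n$, let
\[
Q(T;D)=\Pr\big(\text{the label sequence of every path of $T$ lies in $D$}\big).
\]
If $D$ is the complement of the target set, then $Q(T;D)$ is the probability of failure. We suppress its dependence on $\mu$.

\subsection{Domination}

Let $S$ and $T$ have height $n$. We say that $T$ \emph{dominates} $S$ if $Q(T;D)\leq Q(S;D)$ for all $\mu$ and $D$. More generally, for $\lambda>0$ we consider the inequality
\begin{equation}\label{eq:dom}
Q(T;D)^\lambda\leq Q(S;D)\quad\text{for all $\mu$ and all Borel $D\subset\R^n$.}
\end{equation}
For trees of infinite height, we require \eqref{eq:dom} of the first $n$ levels, for every $n$.\footnote{For trees with leaves on several levels, Pemantle and Peres compare, for each $n$, the subtrees formed by the paths that reach level $n$. These subtrees have height $n$ in our sense, or are empty. Our characterization applies to each such pair, so it covers all locally finite trees.} The \emph{domination exponent} $\lambda(S,T)$ is the infimum of the values of $\lambda$ for which \eqref{eq:dom} holds.

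\subsection{Homomorphisms and loads}

Let $S$ and $T$ have the same height. A \emph{homomorphism} is a map $h:S\to T$ that sends the root to the root and sends every child of $s$ to a child of $h(s)$. If $h$ is random, the \emph{load} of a vertex $t\neq\rho$ is $\E|h^{-1}(t)|$.

\subsection{Notation}

We write $T^\circ=T\setminus\{\rho\}$ and let $\ch(t)$ be the set of children of $t$. A \emph{price vector} on $T$ is a function $a:T^\circ\to[0,\infty)$, and $a(T)=\sum_{t\in T^\circ}a(t)$ is its total. The \emph{cost} of a homomorphism $h:S\to T$ is $a(h)=\sum_{s\in S^\circ}a(h(s))$.

\section{Characterization of Domination}\label{sec:main}

\subsection{An illustrative example}\label{sec:ex}

We begin with the example of Pemantle and Peres. The root of $T$ has two children, $v$ and $v'$. The vertex $v$ has one child, which carries three leaves. The vertex $v'$ has two children, which carry one leaf each. Merging $v$ with $v'$ gives a tree $S$ whose three levels have $1$, $3$ and $5$ vertices.

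Prices explain why $T$ does not dominate $S$. Charge $5$ for the child of $v$, charge $3$ for each leaf below $v'$, and charge nothing elsewhere. The total is $11$. A homomorphism sends the merged vertex either to $v$ or to $v'$. In the first case it uses the child of $v$ three times. In the second case it sends five leaves to leaves below $v'$. Either way it costs $15$.

Now let the labels be names of vertices of $T$, where the name $t$ has probability of order $\varepsilon^{a(t)}$, and let $D$ be the set of paths of $T$. All paths of $S$ have their labels in $D$ exactly when the labels spell out a homomorphism. Hence $Q(S;D)$ is of order $\varepsilon^{15}$, while $Q(T;D)$ is at least of order $\varepsilon^{11}$. It follows that $\lambda(S,T)\geq15/11$.

In the other direction, send the merged vertex to $v$ with probability $5/11$ and to $v'$ with probability $6/11$. Send each later vertex to a uniformly chosen child of the image of its parent. Table \ref{tab} lists the loads. The largest is $15/11$, and the theorem below shows that this is the exact exponent.

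\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
 & Level 1 & Level 2 & Level 3\\ \hline
Branch of $v$ & $5/11$ & $15/11$ & $25/33$\\
Branch of $v'$ & $6/11$ & $9/11$ & $15/11$\\ \hline
\end{tabular}
\caption{The load of each vertex of $T$}\label{tab}
\end{table}

\subsection{Main results}

Prices are the only obstruction to domination, at any height.

\begin{thm}\label{thm:main}
Let $S$ and $T$ have the same finite height, and let $\lambda>0$. The following are equivalent:
\begin{enumerate}
\item Inequality \eqref{eq:dom} holds.
\item For every price vector $a$ on $T$, some homomorphism $h:S\to T$ has $a(h)\leq\lambda a(T)$.
\item Some random homomorphism from $S$ to $T$ has all loads at most $\lambda$.
\item There are numbers $w(s,t)\geq0$, indexed by the pairs $s\in S$, $t\in T$ with $|s|=|t|$, such that $w(\rho,\rho)=1$ and
\begin{align}
\sum_{t'\in\ch(t)}w(s',t')&=w(s,t)&&\text{for all such pairs and all $s'\in\ch(s)$,}\label{eq:flow}\\
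\sum_{s\in S_{|t|}}w(s,t)&\leq\lambda&&\text{for all $t\in T^\circ$.}\label{eq:load}
\end{align}
\end{enumerate}
For trees of infinite height, conditions 1, 3 and 4 are equivalent. In either case, $T$ dominates $S$ if and only if some random homomorphism from $S$ to $T$ has all loads at most one.
\end{thm}

The example contains the proof that condition 1 implies condition 2. For the converse, we must extract prices from an arbitrary set $D$. Condition the labels of $T$ on failure. The conditioned labels can be generated from the root downward, and the rule at each vertex looks only at the labels of its ancestors. We price a vertex at the expected relative entropy of its rule. These prices sum to $-\log Q(T;D)$. A homomorphism lets each vertex of $S$ copy the rule of its image. This forces $S$ to fail, and the entropy spent is the cost of the homomorphism.

Condition 4 has at most $|S||T|$ variables, which gives an algorithm.

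\begin{crl}\label{crl:lp}
For trees of the same finite height, $\lambda(S,T)$ is rational, is attained, and can be computed in time polynomial in $|S|+|T|$. Domination between finite trees can be decided in polynomial time.
\end{crl}

The program has an explicit solution when either tree is spherically symmetric. A \emph{cutset} of $T$ is a subset of $T^\circ$ that meets every path, or every infinite path from the root if $T$ has infinite height.

\begin{crl}\label{crl:sym}
Let $S$ and $T$ have the same height, finite or infinite.
\begin{enumerate}
\item If $T$ is spherically symmetric, then $\lambda(S,T)=\sup_{k\geq1}|S_k|/|T_k|$.
\item If $S$ is spherically symmetric, then
\[
\frac1{\lambda(S,T)}=\inf_{\Pi}\ \sum_{t\in\Pi}\frac1{|S_{|t|}|},
\]
where $\Pi$ ranges over the cutsets of $T$.
\end{enumerate}
\end{crl}

Part 1 contains Theorem 1 of \citet{PP}. Part 2 treats the opposite comparison. For example, $T$ dominates the infinite $b$-ary tree if and only if $\sum_{t\in\Pi}b^{-|t|}\geq1$ for every cutset $\Pi$. These are the sums through which \citet{Lyons90} defines the branching number.

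\section{Domination for Increasing Sets}\label{sec:mono}

A set $D\subset\R^n$ is \emph{increasing} if $x\in D$ and $y\geq x$ coordinatewise imply $y\in D$. Missing a deadline is a failure of this kind. We say that $T$ \emph{monotonically dominates} $S$ if $Q(T;D)\leq Q(S;D)$ for all $\mu$ and all increasing Borel sets $D$. Quantile functions are non-decreasing, so it is equivalent to test only uniform labels, as Pemantle and Peres do.

\subsection{Covers}

Let $a$ be a price vector on $T$. A price vector $b$ on $S$ \emph{covers} $a$ if, for every path $(s_1,\dots,s_n)$ of $S$, there is a path $(t_1,\dots,t_n)$ of $T$ with $b(s_k)\geq a(t_k)$ for all $k$.

Every homomorphism $h$ gives a cover $a\circ h$, but there are other covers. In the example of Section \ref{sec:ex}, we can charge $\max\{a(v),a(v')\}$ at the merged vertex and copy all other prices. The merged vertex then has access to both branches.

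\begin{pro}[Covering criterion]\label{pro:cover}
Let $S$ and $T$ have height three. Then $T$ monotonically dominates $S$ if and only if every price vector $a$ on $T$ has a cover $b$ with $b(S)\leq a(T)$. The ``only if'' part holds at every finite height.
\end{pro}

\subsection{Complexity}

Proposition \ref{pro:cover} resembles condition 2 of Theorem \ref{thm:main}, with one difference. The set of homomorphisms does not depend on the prices, so a single mixture of them handles all price vectors. The available covers depend on how the prices are ranked, and there are exponentially many rankings. The next result shows that this difficulty is real. The trees are given explicitly, vertex by vertex.

\begin{thm}[Complexity]\label{thm:hard}
Deciding monotone domination is coNP-complete for trees of height three. It is coNP-hard for trees of height $n$, for every fixed $n\geq3$.
\end{thm}

Together with Corollary \ref{crl:lp}, this answers the question of Pemantle and Peres in the negative. Three is the first height at which hardness is possible. At height two the two orders coincide, because the test sets in their proof are monotone.

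\section{Graded Graphs}\label{sec:graded}

A \emph{graded graph} of height $n$ is a finite directed graph whose vertices are divided into levels $1,\dots,n$, with every edge leading from one level to the next. Its paths are the directed paths that visit every level, and $K(G)$ is their number. All vertices carry i.i.d.\ labels, and $Q(G;D)$ is defined as for trees. Pemantle and Peres conjectured that
\begin{equation}\label{eq:conj}
Q(G;D)\geq\mu^n(D)^{K(G)}
\end{equation}
for all $G$, $\mu$ and $D$. For a tree with its root removed, this is the inequality of \citet{BP}.

\begin{pro}[Counterexamples]\label{pro:graded}
For every $n\geq3$, inequality \eqref{eq:conj} fails for some graded graph of height $n$ with eight paths. For $n=4$, there is an example with ten vertices and four paths in which $\mu^4(D)=\frac12$ and $Q(G;D)=\frac1{16}\cdot\frac{511}{512}$.
\end{pro}

In these examples, the pairs formed by the first and last vertices of the paths are the edges of a cycle. Random signs at those vertices make any proper subfamily of the paths independent. One correlation term survives, and an uneven placement of the shared middle vertices allows it to be negative.

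\section{Conclusion}\label{sec:concl}

Domination quantifies over all label distributions and all target sets, yet it reduces to fitting one tree fractionally inside the other. The reduction holds at every height and gives the sharp exponent when domination fails. Testing only increasing sets restores the intuition that merging vertices hurts, but it makes the order computationally hard. Beyond trees, even the comparison with independent paths fails from height three on.

We do not know whether the covering criterion is sufficient above height three, or whether monotone domination belongs to coNP at those heights.

\appendix

\section{Proofs}

\subsection{Preliminaries}

We use two elementary facts. First, let $F$ be a probability density with respect to a probability measure $P$, and suppose that $F$ vanishes almost everywhere outside an event $A$. Jensen's inequality gives
\begin{equation}\label{eq:ent}
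\int F\log F\,dP\geq-\log P(A)\geq0.
\end{equation}

Second, let $\tau_1,\dots,\tau_m$ be independent standard exponential variables, and put $c_x=\log(\tau_x/\min_y\tau_y)\geq0$. For a nonempty set $X\subset\{1,\dots,m\}$ and real numbers $\theta_x$,
\begin{equation}\label{eq:logsum}
\E\min_{x\in X}(c_x+\theta_x)=-\log\Big(\frac1m\sum_{x\in X}e^{-\theta_x}\Big).
\end{equation}
Indeed, $\min_{x\in X}\tau_xe^{\theta_x}$ is exponential with rate $\sum_{x\in X}e^{-\theta_x}$, and $\min_y\tau_y$ is exponential with rate $m$.

We also use two standard results on linear inequalities \citep[Chapters 10 and 13]{Sch}. Linear programs with rational data can be solved in polynomial time. A nonempty polyhedron in $\R^N$, defined by any finite number of inequalities with integer data of absolute value at most $M$, contains a rational point whose bit length is polynomial in $N$ and $\log M$.

\subsection{Proof of Theorem \ref{thm:main}}

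Three lemmas establish the theorem for finite height. Lemma \ref{l:dual} identifies conditions 2, 3 and 4. Lemmas \ref{l:nec} and \ref{l:suf} connect them to condition 1. Infinite trees are treated afterward.

\begin{lmm}[Duality]\label{l:dual}
Conditions 2 and 3 are equivalent at finite height. Conditions 3 and 4 are equivalent at any height.
\end{lmm}

\begin{proof}
At finite height the set $H$ of homomorphisms is finite and nonempty, and $a(h)=\sum_ta(t)|h^{-1}(t)|$. By the minimax theorem,
\[
\max_{a:\,a(T)=1}\ \min_{h\in H}a(h)=\min_{\pi}\ \max_{t\in T^\circ}\ \sum_{h\in H}\pi(h)|h^{-1}(t)|,
\]
where $\pi$ ranges over distributions on $H$. This proves the first claim.

Given a random homomorphism, $w(s,t)=\Pr(h(s)=t)$ satisfies \eqref{eq:flow}, and the left side of \eqref{eq:load} is the load of $t$. Conversely, given $w$, construct $h$ level by level. If $h(s)=t$, send each child $s'$ of $s$ to $t'\in\ch(t)$ with probability $w(s',t')/w(s,t)$. By induction, $\Pr(h(s)=t)=w(s,t)$, and in particular the denominator is almost surely positive.
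\end{proof}

\begin{lmm}[Necessity]\label{l:nec}
Condition 1 implies condition 2.
\end{lmm}

\begin{proof}
Fix a price vector $a$ and $\varepsilon\in(0,1)$. Let $N=|T^\circ|$, and identify the vertices in $T^\circ$ with distinct real numbers. Let $\mu$ give mass $\varepsilon^{a(t)}/N$ to each $t\in T^\circ$ and the remaining mass to one further point. Let $D$ be the set of paths of $T$.

Every vertex in $S^\circ$ lies on a path. Hence all paths of $S$ have their labels in $D$ if and only if the labeling is a homomorphism. Writing $m=\min_{h\in H}a(h)$, we obtain
\[
Q(S;D)=N^{-|S^\circ|}\sum_{h\in H}\varepsilon^{a(h)}\leq|H|\,\varepsilon^m.
\]
Labeling each vertex of $T$ by its own name shows that $Q(T;D)\geq N^{-N}\varepsilon^{a(T)}$. Condition 1 therefore gives $N^{-\lambda N}\varepsilon^{\lambda a(T)}\leq|H|\varepsilon^m$. Letting $\varepsilon\to0$ yields $m\leq\lambda a(T)$.
\end{proof}

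\begin{lmm}[Sufficiency]\label{l:suf}
Condition 2 implies condition 1.
\end{lmm}

\begin{proof}
Fix $\mu$ and $D$. We may assume that $Q(T;D)>0$. For $t\in T_k$, define functions $q_t$ on $\R^k$ and, if $k\geq1$, $r_t$ on $\R^{k-1}$, starting from the leaves. Set $q_t=\mathbf 1_D$ at a leaf, and set
\[
r_t(x_1,\dots,x_{k-1})=\int q_t(x_1,\dots,x_k)\,\mu(dx_k),\qquad
q_t=\prod_{t'\in\ch(t)}r_{t'}\quad\text{if $t$ is not a leaf.}
\]
By independence of the subtrees, $q_\rho=Q(T;D)$. Let $f_t=q_t/r_t$ where $r_t>0$, and let $f_t=1$ elsewhere. In its last argument, $f_t$ is a probability density with respect to $\mu$.

If $t_1,\dots,t_k=t$ are the vertices leading to $t$, let $\nu_t$ be the law on $\R^k$ with density $\prod_{j\leq k}f_{t_j}(x_1,\dots,x_j)$ with respect to $\mu^k$. We claim that $r_t>0$ and $q_t>0$ hold $\nu_t$-almost surely. This follows by induction from $q_\rho>0$. Where $q$ is positive at the parent of $t$, its factor $r_t$ is positive, so $f_t=q_t/r_t$ gives no mass to $\{q_t=0\}$. In particular, $\nu_t(D)=1$ for every leaf $t$.

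Define
\[
a(t)=\int\log f_t\,d\nu_t.
\]
The negative part of the integrand is integrable because $u\log u\geq-1/e$. Applying \eqref{eq:ent} in the last coordinate shows that $a(t)\in[0,\infty]$.

Let $R$ be either $S$ or $T$, and let $h:R\to T$ be a homomorphism. For a labeling $x$ of $R$, let $x_{[s]}$ be the sequence of labels from level 1 down to $s$. Put
\[
F_h(x)=\prod_{s\in R^\circ}f_{h(s)}(x_{[s]}).
\]
Integrating out the labels from the leaves upward shows that $F_h$ is a probability density with respect to the product law $P$ of the labels. It also shows that $x_{[s]}$ has law $\nu_{h(s)}$ under $F_h\,dP$. Two consequences follow. The density $F_h$ is concentrated on the event that all paths of $R$ have their labels in $D$, and
\begin{equation}\label{eq:chain}
\int F_h\log F_h\,dP=\sum_{s\in R^\circ}a(h(s)).
\end{equation}

Take $R=T$ and let $h$ be the identity. Almost surely under $F_h\,dP$, the product telescopes:
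\[
F_h=\prod_{t\in T^\circ}\frac{q_t}{r_t}=\frac{\prod_{t\in T^\circ}q_t}{\prod_{t\text{ not a leaf}}q_t}=\frac1{q_\rho}.
\]
Thus \eqref{eq:chain} gives $a(T)=-\log Q(T;D)<\infty$, so $a$ is a price vector.

Now take $R=S$ and choose $h$ by condition 2. From \eqref{eq:ent} and \eqref{eq:chain},
\[
-\log Q(S;D)\leq a(h)\leq\lambda a(T)=-\lambda\log Q(T;D).\qedhere
\]
\end{proof}

Finally, let $S$ and $T$ have infinite height. A solution $w$ of condition 4 restricts to a solution on the first $n$ levels, so condition 4 implies condition 1. Conversely, condition 1 gives a solution on the first $n$ levels for every $n$. By \eqref{eq:flow}, these solutions take values in $[0,1]$, so a subsequence converges pointwise. Each constraint involves finitely many variables, and hence the limit satisfies condition 4. \qed

\subsection{Proof of Corollary \ref{crl:lp}}

By Theorem \ref{thm:main}, $\lambda(S,T)$ is the minimum of $\lambda$ subject to the constraints in condition 4. This is a feasible linear program of polynomial size with integer data. Its value is at least $|S_1|/|T_1|>0$. Domination holds if and only if the value is at most one. If the trees have leaves on several levels, we solve one program for each level. \qed

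\subsection{Proof of Corollary \ref{crl:sym}}

Suppose first that the height is finite. For part 1, the loads on level $k$ always sum to $|S_k|$, so one of them is at least $|S_k|/|T_k|$. If $T$ is spherically symmetric, then $w(s,t)=1/|T_{|t|}|$ satisfies \eqref{eq:flow} and attains this bound on every level.

For part 2, a \emph{unit flow} on $T$ is a function $\theta\geq0$ with $\theta(\rho)=1$ and $\theta(t)=\sum_{t'\in\ch(t)}\theta(t')$ at every vertex that is not a leaf. Given a unit flow, $w(s,t)=\theta(t)$ satisfies \eqref{eq:flow} and has loads $|S_{|t|}|\theta(t)$. Conversely, given $w$, put $\theta(t)=\sum_sw(s,t)/|S_{|t|}|$. Each vertex of $S_k$ has $|S_{k+1}|/|S_k|$ children, so summing \eqref{eq:flow} over $s$ and $s'$ shows that $\theta$ is a unit flow. Thus condition 4 holds if and only if there is a unit flow with $\theta(t)\leq\lambda/|S_{|t|}|$ for all $t\in T^\circ$. The max-flow min-cut theorem gives the formula.

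At infinite height, $\lambda(S,T)$ is the supremum of the exponents of the truncations. By K\"onig's lemma every cutset contains a finite cutset, and the finite cutsets are exactly the cutsets of the truncations. Both formulas follow. \qed

\subsection{Proof of Proposition \ref{pro:cover}}

We introduce a third condition, which is also used in the proof of Theorem \ref{thm:hard}. A \emph{menu} $M$ is a finite list of pairs $(c_j,\psi_j)$. Here $c_j\geq0$, and $\psi_1\geq\psi_2\geq\cdots$ are finite, non-negative, non-decreasing concave functions on $(0,\infty)$. For a tree $R$ of height three, define
\[
\psi[v]=\sum_{u\in\ch(v)}\psi(|\ch(u)|)\quad(v\in R_1),\qquad
M(R)=\sum_{v\in R_1}\min_j\big(c_j+\psi_j[v]\big).
\]
The proposition is contained in the following lemma.

\begin{lmm}\label{l:menu}
For trees of height three, the following are equivalent:
\begin{enumerate}
\item[(a)] $T$ monotonically dominates $S$.
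\item[(b)] Every price vector $a$ on $T$ has a cover $b$ with $b(S)\leq a(T)$.
\item[(c)] $M(S)\leq M(T)$ for every menu $M$.
\end{enumerate}
Moreover, (a) implies (b) at every finite height.
\end{lmm}

\begin{proof}
\emph{(a) implies (b).} Fix $a$. Call a cover \emph{reduced} if each $b(s)$ equals $a(t)$ for some $t$ with $|t|=|s|$. There are finitely many reduced covers, say $C$, and every cover can be rounded down to one of them. Let $m$ be the least total of a cover.

Take non-negative labels $X$ with $\Pr(X\geq y)=\varepsilon^y$ for $y\geq0$. Let $D$ consist of the $x$ such that $x\geq(a(t_1),\dots,a(t_n))$ for some path of $T$. This set is increasing, and $Q(T;D)\geq\varepsilon^{a(T)}$. All paths of $S$ have their labels in $D$ exactly when the labeling covers $a$. A union bound over reduced covers gives $Q(S;D)\leq C\varepsilon^m$. Letting $\varepsilon\to0$ in (a) yields $m\leq a(T)$.

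\emph{(b) implies (c).} Fix a menu. For each $v\in T_1$, let $j(v)$ attain the minimum in $M(T)$. For each child $u$ of $v$, choose a supporting line of $\psi_{j(v)}$ at $|\ch(u)|$:
\[
\psi_{j(v)}(k)\leq\alpha_u+\beta_uk\quad\text{for all $k>0$, with equality at $k=|\ch(u)|$.}
\]
Since $\psi_{j(v)}$ is non-negative, we have $\alpha_u,\beta_u\geq0$. Set $a(v)=c_{j(v)}$ and $a(u)=\alpha_u$, and give the price $\beta_u$ to each child of $u$. Then $a(T)=M(T)$. Let $b$ be a cover with $b(S)\leq a(T)$.

Fix $s\in S_1$. Let $j$ be the largest value of $j(v)$ among the $v\in T_1$ with $a(v)\leq b(s)$. Such vertices exist because $b$ is a cover, and we have $c_j\leq b(s)$. Let $s'$ be a child of $s$ with $k$ children, and let $s''$ be one of these children with the lowest price. The prices on the path $(s,s',s'')$ are at least those on some path of $T$, which begins with, say, $v$ and $u$. Then $j(v)\leq j$, and
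\[
b(s')+\sum_{\ell\in\ch(s')}b(\ell)\geq\alpha_u+\beta_uk\geq\psi_{j(v)}(k)\geq\psi_j(k).
\]
So the prices of $s$ and its descendants sum to at least $c_j+\psi_j[s]$. Summing over $s$ gives $M(S)\leq b(S)\leq M(T)$.

\emph{(c) implies (a).} We may assume that the labels are uniform on $(0,1)$. Divide $(0,1)^3$ into $m^3$ equal open cubes, up to a null set, and let $D_m$ be the union of the cubes contained in $D$. These cubes form an increasing subset of the grid. Each grid diagonal in direction $(1,1,1)$ has at most one cube that meets $D$ without being contained in it, and there are at most $3m^2$ diagonals. Hence $D\setminus D_m$ has measure at most $3/m$, and $Q(R;D_m)\to Q(R;D)$ for $R=S,T$. It therefore suffices to treat labels that are uniform on $\{1,\dots,m\}$ and a nonempty increasing set $D\subset\{1,\dots,m\}^3$.

Let $p(x,y)$ be the fraction of values $z$ with $(x,y,z)\in D$. Let $X$ be the set of $x$ for which $p(x,\cdot)$ is not identically zero. For $x\in X$ and $k>0$, put
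\[
\psi_x(k)=-\log\Big(\frac1m\sum_yp(x,y)^k\Big).
\]
This function is finite, non-negative and non-decreasing in $k$, and it is concave by H\"older's inequality. It is non-increasing in $x$ because $D$ is increasing. With $c_x$ as in \eqref{eq:logsum}, the list $M=(c_x,\psi_x)_{x\in X}$ is therefore a random menu. For $R=S,T$,
\[
-\log Q(R;D)=-\sum_{v\in R_1}\log\Big(\frac1m\sum_{x\in X}e^{-\psi_x[v]}\Big)=\E\,M(R).
\]
Taking expectations in (c) gives $Q(T;D)\leq Q(S;D)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hard}}

\begin{lmm}[Membership]
Monotone domination at height three belongs to coNP.
\end{lmm}

\begin{proof}
By Lemma \ref{l:menu}, a failure of monotone domination is certified by a price vector $a$ whose cheapest cover has total greater than $a(T)$. The total of the cheapest cover is
\[
\sum_{s\in S_1}\min_{y_1}\Big(y_1+\sum_{s'\in\ch(s)}\min_{y_2}\big(y_2+|\ch(s')|\,\ell(y_1,y_2)\big)\Big).
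\]
Here $y_k$ ranges over the prices on $T_k$, and $\ell(y_1,y_2)$ is the least $a(t_3)$ over paths with $a(t_1)\leq y_1$ and $a(t_2)\leq y_2$, or $\infty$ if there is no such path. Thus a certificate can be checked in polynomial time.

It remains to bound its length. Every reduced cover has the form $a\circ g$ for a level-preserving map $g:S^\circ\to T^\circ$. Whether $a\circ g$ covers $a$ depends only on the ranking of the prices, including ties. The certificates with a given ranking are therefore the solutions of finitely many homogeneous linear inequalities, some of them strict, with integer coefficients of absolute value at most $|S|$. By scaling, we can replace each constraint ``$>0$'' by ``$\geq1$.'' If the resulting polyhedron is nonempty, it contains a rational point of polynomial bit length.
\end{proof}

For hardness we use the theorem of \citet{GJS} that vertex cover is NP-complete on graphs of maximum degree three. Equivalently, given such a graph $G$ with $N$ vertices and an integer $1\leq K<N$, it is NP-complete to decide whether $G$ has an independent set of size greater than $K$.

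Add edges with a single endpoint until every vertex of $G$ lies on exactly three edges. These edges place no restriction on independent sets. Let $d=3N+1$, and identify the $3N$ incidences $(v,e)$ with the integers $2,\dots,d$. A vertex on level 1 of a tree has \emph{profile} $z\in\mathbb Z_{\geq0}^d$ if, for each $k$, exactly $z_k$ of its children carry $k$ leaves, and it has no other children. Let $\delta_1,\dots,\delta_d$ be the unit vectors. We define two trees of height three by listing their profiles.
\begin{itemize}
\item For each vertex $v$ of $G$, the tree $T$ has four vertices with profile $\delta_1+\sum_{e\ni v}\delta_{(v,e)}$.
\item For each edge $e$, the tree $S$ has one vertex with profile $4\sum_{v\in e}\delta_{(v,e)}$. It also has $K$ vertices with profile $4\delta_1$ and $2(N-K)$ vertices with profile $2\delta_1$.
\end{itemize}
Both trees have $O(N^2)$ vertices. In both, the profiles sum to $(4N,4,\dots,4)$.

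\begin{lmm}\label{l:no}
If $G$ has an independent set $I$ with $|I|>K$, then $T$ does not monotonically dominate $S$.
\end{lmm}

\begin{proof}
On $\{0,1,\dots,d\}$, let $\varphi(k)=2k(2d+1-k)$. Let $\theta(1)=2$, let $\theta$ equal $1$ at the incidences $(v,e)$ with $v\in I$, and let $\theta$ vanish elsewhere. The increments of $\varphi$ are $4d,4(d-1),\dots,4$, and those of $\theta$ lie in $[-2,2]$. Thus $\varphi$ and $\varphi+\theta$ are increasing concave sequences that start at zero. Extend them linearly between integers and by constants beyond $d$.

Consider the menu with $(c_1,\psi_1)=(0,\varphi+\theta)$ and $(c_2,\psi_2)=(4,\varphi)$. Then
\[
M(R)=\sum_{v\in R_1}\varphi[v]+\sum_{v\in R_1}\min\{\theta[v],4\}.
\]
The first sum is the same for both trees. For $T$, the second sum is $4\big(4|I|+2(N-|I|)\big)=8N+8|I|$. Exactly $3|I|$ edges meet $I$, so for $S$ it is $12|I|+4K+8(N-K)$. Hence $M(S)-M(T)=4(|I|-K)>0$, and Lemma \ref{l:menu} applies.
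\end{proof}

\begin{lmm}\label{l:yes}
If every independent set of $G$ has at most $K$ vertices, then $T$ monotonically dominates $S$.
\end{lmm}

\begin{proof}
Let $A$ be a set of vertices of $G$. At least $|A|-K$ edges have two endpoints in $A$, since deleting one endpoint of each such edge leaves an independent set. Therefore
\begin{equation}\label{eq:touch}
\#\{e:e\text{ meets }A\}\leq\min\{3|A|,\ 2|A|+K\}.
\end{equation}

Fix a menu $M$, and choose a minimizing index for each vertex of $T_1$. List these vertices so that their indices satisfy $j_1\geq\dots\geq j_{4N}$. Let $\alpha^i$ be the profile of the $i$-th vertex, and put $\theta^i=(\psi_{j_i}(1),\dots,\psi_{j_i}(d))$. Then $\theta^1\leq\dots\leq\theta^{4N}$ and
\[
M(T)=\sum_{i=1}^{4N}\big(c_{j_i}+\langle\theta^i,\alpha^i\rangle\big).
\]
Let $\beta_s$ be the profile of $s\in S_1$. We will divide the vertices of $S_1$ fractionally among these $4N$ menu entries.

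For $0\leq i\leq4N$, let $x_v(i)\in\{0,\dots,4\}$ be the number of copies of $v$ among the first $i$ listed vertices. Define $y_i\in[0,1]^{S_1}$ by
\[
y_i(s)=\begin{cases}
\max_{v\in e}x_v(i)/4&\text{if $s$ corresponds to the edge $e$,}\\
\min\{i,4K\}/(4K)&\text{if $\beta_s=4\delta_1$,}\\
(i-4K)_+/(4N-4K)&\text{if $\beta_s=2\delta_1$.}
\end{cases}
\]
These vectors are non-decreasing in $i$, with $y_0=0$ and $y_{4N}=\mathbf 1$. They satisfy
\begin{equation}\label{eq:supply}
\sum_sy_i(s)\beta_s\geq\alpha^1+\dots+\alpha^i.
\end{equation}
Indeed, both sides equal $i$ in coordinate 1, and in coordinate $(v,e)$ the inequality reads $\max_{u\in e}x_u(i)\geq x_v(i)$.

Summing \eqref{eq:touch} over the four sets $\{v:x_v(i)\geq r\}$, $r=1,\dots,4$, gives $\sum_e\max_{v\in e}x_v(i)\leq\min\{3i,2i+4K\}$. Consequently
\begin{equation}\label{eq:mass}
\sum_sy_i(s)\leq\frac{\min\{3i,2i+4K\}}4+\frac{\min\{i,4K\}}4+\frac{(i-4K)_+}2=i.
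\end{equation}

Join $y_0,\dots,y_{4N}$ by line segments. This curve is non-decreasing in every coordinate, so each of its points is determined by its coordinate sum. Let $z_i$ be the point with sum $\min\{i,|S_1|\}$. By \eqref{eq:mass}, $z_i\geq y_i$, and in particular $z_{4N}=\mathbf 1$. The increments $p_i=z_i-z_{i-1}\geq0$ thus satisfy $\sum_sp_i(s)\leq1$ for each $i$ and $\sum_ip_i(s)=1$ for each $s$.

Let $Z_i=\sum_sz_i(s)\beta_s-(\alpha^1+\dots+\alpha^i)$. Then $Z_i\geq0$ by \eqref{eq:supply}. Also $Z_0=0$, and $Z_{4N}=0$ because the two trees have the same sum of profiles. Bounding each minimum by an average, using $c_j\geq0$, and summing by parts, we obtain
\begin{align*}
M(S)&\leq\sum_i\sum_sp_i(s)\big(c_{j_i}+\langle\theta^i,\beta_s\rangle\big)\\
&\leq\sum_i\big(c_{j_i}+\langle\theta^i,\alpha^i+Z_i-Z_{i-1}\rangle\big)\\
&=M(T)+\sum_{i=1}^{4N-1}\langle\theta^i-\theta^{i+1},Z_i\rangle\leq M(T).
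\end{align*}
Lemma \ref{l:menu} completes the proof.
\end{proof}

Lemmas \ref{l:no} and \ref{l:yes} prove coNP-hardness at height three. For $n>3$, attach a stem of $n-3$ edges to the root of each tree $R$, and make its far end the root of a new tree $R'$. Then $Q(R';D)$ is the average of $Q(R;D_x)$ over the labels $x$ of the stem, where $D_x$ is the section of $D$ at $x$. Sections of an increasing set are increasing, so monotone domination passes from the original trees to the new ones. The sets $\R^{n-3}\times D$ give the converse. \qed

\subsection{Proof of Proposition \ref{pro:graded}}

Both examples use the following observation. Suppose that the paths of a graded graph, each viewed as an edge joining its first and last vertices, form a single cycle. Give these vertices independent uniform signs, and let $\chi_e$ be the product of the signs at the two ends of the path $e$. If the bounded random variables $(g_e)$ are jointly independent of the signs, then
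\begin{equation}\label{eq:cycle}
\E\prod_e(1+\chi_eg_e)=1+\E\prod_eg_e.
\end{equation}
The reason is that every nonempty proper subset of the edges of a cycle has a vertex of degree one.

\emph{Height four.} Take the levels $\{u,u'\}$, $\{p,p',p''\}$, $\{q,q',q''\}$ and $\{w,w'\}$, with the edges of the four paths
\[
u'p'q'w',\qquad u'p'qw,\qquad upq'w',\qquad up''q''w.
\]
There are no other paths, since each vertex on level 2 has one predecessor and each vertex on level 3 has one successor. The endpoints form a cycle of length four. Let the labels be uniform on $\{1,2,3,4\}$, and set
\[
g=\begin{pmatrix}-1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix},\qquad
D=\big\{x:(-1)^{x_1+x_4}=g(x_2,x_3)\big\}.
\]
Then $\mathbf 1_D=\frac12\big(1+(-1)^{x_1+x_4}g(x_2,x_3)\big)$ and $\mu^4(D)=\frac12$. The row means and the column means of $g$ are both $(\frac12,0,0,0)$. Writing $X$ for the labels, we find
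\[
\E\,g(X_{p'},X_{q'})g(X_{p'},X_q)g(X_p,X_{q'})=\frac{g(1,1)}{16}\cdot\frac14=-\frac1{64},\qquad
\E\,g(X_{p''},X_{q''})=\frac18.
\]
These two expressions involve disjoint sets of labels. By \eqref{eq:cycle}, $Q(G;D)=\frac1{16}\big(1-\frac1{512}\big)$.

\emph{Height three.} Let level 1 be $\{u_1,\dots,u_4\}$ and level 3 be $\{w_1,\dots,w_4\}$. Level 2 has six vertices. One has predecessors $u_1,u_2$ and successor $w_1$. Another has predecessor $u_3$ and successors $w_2,w_3$. Each of the other four joins a single pair, namely $u_2w_2$, $u_4w_3$, $u_4w_4$ and $u_1w_4$. There are eight paths, and their endpoints form the cycle $u_1w_1u_2w_2u_3w_3u_4w_4$.

Let each label encode a triple $(\eta,\sigma,U)$ of independent variables, where $\eta$ and $\sigma$ are uniform signs and $U$ is uniform on $[0,1)$. Put
\[
A(\sigma)=1+\sigma,\qquad B(\sigma)=1-4\sigma,\qquad H(\sigma,\sigma')=2+\sigma\sigma'.
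\]
For a parameter $\kappa>0$, and with subscripts denoting levels, let
\[
g=H(\sigma_1,\sigma_3)+\kappa\,\sigma_2A(\sigma_1)B(\sigma_3).
\]
Set $\varepsilon=1/\max|g|$ and
\[
D=\Big\{(U_1+U_2+U_3)\bmod1<\tfrac12(1+\varepsilon\eta_1\eta_3g)\Big\}.
\]
Then $\mu^3(D)=\frac12$.

List the paths with endpoints $u_1w_1$, $u_2w_1$, $u_3w_2$, $u_3w_3$ first, followed by the other four. Each path contains a vertex that lies on no earlier path. The eight sums modulo 1 are therefore independent and uniform. By \eqref{eq:cycle},
\[
Q(G;D)=2^{-8}\Big(1+\varepsilon^8\,\E\prod_eg_e\Big),
\]
where $g_e$ is the value of $g$ on the path $e$.

On each of the four paths with its own middle vertex, averaging over the middle sign replaces $g$ by $H$. Hence $\E\prod_eg_e$ is a polynomial in $\kappa$ of degree at most four. Averaging the product of the three kernels $H$ along $u_1w_4u_4w_3$ over the signs at $w_4$ and $u_4$ gives the kernel $8+\sigma\sigma'$. The coefficient of $\kappa^4$ is thus
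\[
\E B^2\cdot\E A^2\cdot\E\big[A(\sigma)(2+\sigma\sigma')B(\sigma')\big]\cdot\E\big[A(\sigma)(8+\sigma\sigma')B(\sigma')\big]
=17\cdot2\cdot(-2)\cdot4<0.
\]
The four factors come from $w_1$, from $u_3$, from the pair $u_2,w_2$, and from the remaining four endpoints. For large $\kappa$ we obtain $Q(G;D)<2^{-8}$, contrary to \eqref{eq:conj}.

\emph{Greater heights.} For $n>3$, extend each of $w_1,\dots,w_4$ by its own chain of $n-3$ vertices, and use the set $D\times\R^{n-3}$. Neither side of \eqref{eq:conj} changes. \qed

\end{document}
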